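\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\proof}{\noindent{\em Proof: }}
\newcommand{\qed}{\hspace{\fill}$\square$\medskip}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newenvironment{example}{\noindent\refstepcounter{equation}{\bf Example \theequation} }{\medskip}

\title{A Short Proof of Keating's Theorems\\ on Signed Shape Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
Let $T$ be a weighted tile built from axis-parallel rectangles with
rational corners. Keating determined when a square is a linear
combination of translated and rescaled copies of $T$, first with rational
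coefficients and then with integer coefficients. We give short,
self-contained proofs of both theorems. The rational theorem follows from
one polynomial identity, which also produces the tiling. The integer
theorem follows from this identity, the choice of one prime ideal, and a
Vandermonde determinant.
\end{abstract}

\section{Introduction} \label{intro}

A theorem of Dehn \cite{dehn} says that a rectangle can be cut into
finitely many squares exactly when its sides are commensurable. Keating
and King \cite{st} studied the signed form of this problem, in which tiles
may overlap and cancel, and found which rectangles can be assembled from
rectangles of prescribed shapes. Keating \cite{keating} then asked which
more complicated tiles can be used to assemble a square, and answered the
question for tiles with rational corners. Our purpose is to give a simpler
proof of his answer.

Let $A$ be $\Z$ or $\Q$. By a {\em rectangle} we mean a set
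$[x_1,x_2)\times[y_1,y_2)$ with $x_1<x_2$ and $y_1<y_2$, which we identify
with its indicator function. A {\em square} is a rectangle with equal
sides. An {\em $A$-weighted tile} is a function $T:\R^2\to A$ which is a
finite $A$-linear combination of rectangles, and its {\em weighted area}
is its integral. For real $\rho>0$ let $T(\rho)$ be the tile obtained by
dilating $T$ about the origin by the factor $\rho$. A {\em copy} of $T$ is
a translate of any $T(\rho)$ by any vector in $\R^2$. Following
\cite{keating}, we say that $T$ {\em $A$-shapetiles} $U$ if $U$ is a
finite $A$-linear combination of copies of $T$.

There are two results to prove. A tile with rational corners
$\Q$-shapetiles a square exactly when its weighted area is nonzero
(Theorem~\ref{Q}). Over $\Z$ there is one more condition, which concerns
the way the weight of the tile is distributed along parallel lines
(Theorem~\ref{Z}). The only earlier proofs that we know are those of
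\cite{keating}. Each of them locates the zeros of an ideal attached to
$T$, applies the Nullstellensatz, and then treats the components of a
primary decomposition case by case. This is done first over $\C$, and
again over $\Z$ with reduction modulo primes. We need none of these steps.
An explicit identity (Proposition~\ref{identity}) settles the rational
case. It also shows that the polynomials of squares behave like a
multiplicative set modulo the ideal (Lemma~\ref{product}), so that the
integer case can be decided in a single field.

Several ingredients are borrowed. The encoding of tiles by polynomials
comes from Barnes \cite{fwb1}, and we use it with the normalization of
\cite{keating}. Equation~(\ref{newton}) is a weighted form of one of
Newton's identities; Agnarsson and Lawrence \cite[\S4]{AL} use the same
relation to study the ideal generated by the dilates of a Laurent
polynomial. Lemma~\ref{product} takes the place of a binomial expansion in
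\cite[\S4]{keating}, and the prime ideal is produced by Krull's classical
argument. A Vandermonde determinant already appears in \cite{keating}, but
our use of it, after grouping monomials with equal values, follows Kari and
Szabados \cite[\S3]{KS}. The proof of necessity in Theorem~\ref{Z} is
Keating's, restated as a count of corners so that polynomials with real
exponents are not needed. No result of these papers is assumed below.

\section{Polynomials and lattice tiles} \label{polynomials}

Let $\Lambda=\Z[X,Y,X^{-1},Y^{-1}]$. For $v=(i,j)\in\Z^2$ and $k\geq1$ put
\[
S_v=[i,i+1)\times[j,j+1),\qquad M_v=X^iY^j,\qquad g_k=(X^k-1)(Y^k-1).
\]
Note that $g_k$ divides $g_l$ whenever $k$ divides $l$.

A {\em lattice tile} is a finite linear combination of the squares $S_v$.
To a $\Z$-weighted lattice tile $U=\sum b_vS_v$ we attach the polynomial
$f_U=g_1\sum b_vM_v$. The map $U\mapsto f_U$ is additive, and it is
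injective because $\Lambda$ is a domain. Translating $U$ by $v$ multiplies
$f_U$ by $M_v$. Summing two geometric series shows that the square
$[0,k)^2$ has polynomial $g_k$.

We use the following notation throughout. Given a $\Z$-weighted lattice
tile $T=\sum_{v\in V}a_vS_v$, with $V\subset\Z^2$ finite, set
\[
N=|V|,\qquad w=\sum_{v\in V}a_v,\qquad F_k=\sum_{v\in V}a_vM_v^k .
\]
Thus $w$ is the weighted area of $T$. Since $S_v(k)$ is the translate of
$[0,k)^2$ by $kv$, we have $f_{T(k)}=g_kF_k$. Let $I\subset\Lambda$ be the
ideal generated by the polynomials $g_kF_k$ for $k\geq1$.

\begin{lemma} \label{ideal}
Let $e\in\Z$ and $l\geq1$. If $eg_l\in I$, then $T$ $\Z$-shapetiles
$e\cdot[0,l)^2$.
\end{lemma}

\proof Every element of $I$ is an integer combination of products
$M_vf_{T(k)}$, and each such product is the polynomial of a copy of $T$.
Now use the injectivity of $U\mapsto f_U$.~\qed

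\section{Shapetiling with rational weights} \label{rational}

In this section we prove the first of Keating's theorems.

\begin{theorem} \label{Q}
A $\Q$-weighted tile built from rectangles with rational corners
$\Q$-shapetiles a square if and only if its weighted area is nonzero.
\end{theorem}

The work is done by the following proposition.

\begin{prop} \label{identity}
Let $T$ be a $\Z$-weighted lattice tile, and let $n\geq1$ be divisible by
each of $1,\dots,N$. Then $wg_n\in I$.
\end{prop}

\proof Define $c_1,\dots,c_N\in\Lambda$ by
\[
\prod_{u\in V}(1-M_u^{-1}t)=1+c_1t+\dots+c_Nt^N .
\]
This polynomial vanishes at $t=M_v$ for every $v\in V$. Substituting
$t=M_v$, multiplying by $a_v$, and summing over $v$ gives
\begin{equation} \label{newton}
w+c_1F_1+\dots+c_NF_N=0 .
\end{equation}
Hence $wg_n=-\sum_{k=1}^Nc_k\,(g_n/g_k)\,g_kF_k$, which lies in $I$.~\qed

\noindent{\em Proof of Theorem~\ref{Q}: }
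If a tile has weighted area zero, then so does every linear combination of
its copies, and no such combination is a square. Suppose the weighted area
is nonzero. After dilating the tile and clearing the denominators of its
weights, we may assume that it is a $\Z$-weighted lattice tile $T$ with
$w\neq0$. By Proposition~\ref{identity} and Lemma~\ref{ideal}, $T$
$\Z$-shapetiles $w\cdot[0,n)^2$ for $n=N!$. Divide by $w$.~\qed

\section{Shapetiling with integer weights} \label{integer}

Let $T=\sum_{v\in V}a_vS_v$ be a lattice tile and let $\mu\in\Q^{\times}$.
The lines of slope $\mu$ partition $V$. If $C$ is one of the parts, the
tile $\sum_{v\in C}a_vS_v$ is called a {\em $\mu$-slope class} of $T$.
Every $\Z$-weighted tile with rational corners can be dilated to a lattice
tile, so Keating's second theorem, which we now state, covers all such
tiles.

\begin{theorem} \label{Z}
A $\Z$-weighted lattice tile $T$ $\Z$-shapetiles a square if and only if
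\begin{enumerate}
\item its weighted area $w$ is nonzero, and
\item for each $\mu\in\Q^{\times}$, the weighted areas of its $\mu$-slope
classes have greatest common divisor $1$.
\end{enumerate}
\end{theorem}

We need one consequence of Proposition~\ref{identity}.

\begin{lemma} \label{product}
Suppose $w>0$. For all $j,k\geq1$ there is $l\geq1$ such that
$g_l\in I+(g_jg_k)$.
\end{lemma}

\proof The polynomial $1+t+\dots+t^{w-1}$ takes the value $w$ at $t=1$, so
$t^w-1=(t-1)\bigl(w+(t-1)q(t)\bigr)$ for some $q\in\Z[t]$. Let
$n=jk\,N!$. Taking $t=X^n$ and $t=Y^n$ and multiplying, we get
\[
g_{nw}=g_n\bigl(w+(X^n-1)q(X^n)\bigr)\bigl(w+(Y^n-1)q(Y^n)\bigr)
\in(wg_n,\,g_n^2).
\]
Since $wg_n\in I$ and $g_jg_k$ divides $g_n^2$, we may take $l=nw$.~\qed

\noindent{\em Proof of Theorem~\ref{Z}: }
Assume conditions 1 and 2. Replacing $T$ by $-T$ if necessary, we may take
$w>0$. By Lemma~\ref{ideal} it is enough to show that $I$ contains some
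$g_l$. Suppose it does not. By Zorn's lemma there is an ideal
$P\supset I$ which is maximal among the ideals containing no $g_l$.

The ideal $P$ is prime. Indeed, it is proper, and if $x,y\notin P$ then by
maximality $g_j\in P+(x)$ and $g_k\in P+(y)$ for some $j,k$. If also
$xy\in P$, then $g_jg_k\in P$, and Lemma~\ref{product} puts some $g_l$ in
$P$, which is impossible. Let $K$ be the field of fractions of
$\Lambda/P$, and let $\chi:\Z^2\to K^{\times}$ be the homomorphism which
sends $v$ to the image of $M_v$. No $g_k$ vanishes in $K$, and we use this
fact twice.

First, no $X^k-1$ or $Y^k-1$ with $k\geq1$ vanishes in $K$, so $\ker\chi$
meets the coordinate axes only at the origin. If $(a,b)$ and $(c,d)$ are
in $\ker\chi$, then so is $d(a,b)-b(c,d)=(ad-bc,0)$, and hence $ad=bc$.
Thus $\ker\chi$ lies on a line through the origin with slope
$\mu\in\Q^{\times}$. (If $\ker\chi$ is trivial, any $\mu$ will do.) It
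follows that every fiber of $\chi$ lies on a line of slope $\mu$.

Second, since $g_kF_k\in P$, every $F_k$ with $k\geq1$ vanishes in $K$.
Let $\gamma_1,\dots,\gamma_r$ be the distinct values of $\chi$ on $V$, and
let $b_i$ be the sum of the weights $a_v$ for which $\chi(v)=\gamma_i$.
Then in $K$ we have
\[
b_1\gamma_1^k+\dots+b_r\gamma_r^k=0\qquad(1\leq k\leq r).
\]
The $\gamma_i$ are distinct and nonzero, so this Vandermonde system forces
every $b_i$ to vanish in $K$. The weighted area of each $\mu$-slope class
is a sum of some of the $b_i$, so it too vanishes in $K$. By condition 2,
an integer combination of these areas equals $1$. Hence $1=0$ in $K$, a
contradiction.

\medskip
For the converse, suppose that $T$ $\Z$-shapetiles a square $R$. Condition
1 holds by Theorem~\ref{Q}. Fix $\mu\in\Q^{\times}$, and let $D$ be the
greatest common divisor of the weighted areas of the $\mu$-slope classes
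of $T$. For a $\Z$-weighted tile $U$, define
\[
\kappa_U(x,y)=U(x,y)-U(x-\epsilon,y)-U(x,y-\epsilon)
+U(x-\epsilon,y-\epsilon)
\]
for all sufficiently small $\epsilon>0$. If $U$ is a rectangle, then
$\kappa_U$ is $1$ at two opposite corners, $-1$ at the other two, and $0$
elsewhere. By linearity $\kappa_U$ is always well defined and finitely
supported. For a line $L$ of slope $\mu$ let
$\Phi_L(U)=\sum_{p\in L}\kappa_U(p)$. This integer is additive in $U$, and
it does not change when $U$ is translated parallel to $L$.

In particular, $\Phi_L$ takes the same value on all the squares $S_v$ of
one $\mu$-slope class. Therefore $D$ divides $\Phi_L(T)$ for every line
$L$ of slope $\mu$. Any copy $T'$ of $T$ is the image of $T$ under a map
$h(p)=\rho p+s$ with $\rho>0$ and $s\in\R^2$. We have
$\Phi_L(T')=\Phi_{h^{-1}(L)}(T)$, and $h^{-1}(L)$ also has slope $\mu$, so
$D$ divides $\Phi_L(T')$. By additivity $D$ divides $\Phi_L(R)$. Since
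$\mu$ is neither $0$ nor $\infty$, we can choose $L$ to pass through
exactly one corner of $R$. Then $\Phi_L(R)=\pm1$, so $D=1$.~\qed

\begin{example}
For the tromino $T=S_{(0,0)}+S_{(1,0)}+S_{(0,1)}$ we have $w=N=3$ and
$F_k=1+X^k+Y^k$. After multiplication by $XY$, equation~(\ref{newton})
reads
\[
3XY=(X+Y+XY)F_1-(1+X+Y)F_2+F_3 .
\]
Multiplying by $g_6$ expresses a $6\times6$ square of weight $3$ as an
integer combination of translates of $T$, $T(2)$ and $T(3)$. For every
$\mu\in\Q^{\times}$ the squares $S_{(0,0)}$ and $S_{(1,0)}$ lie in
different $\mu$-slope classes, so some class has area $1$. By
Theorem~\ref{Z}, $T$ also $\Z$-shapetiles a square of weight~$1$.
\end{example}

\end{document}
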